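\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{fct}[dfn]{Fact}
\newtheorem{qst}[dfn]{Question}
\newtheorem{clm}{Claim}
\newenvironment{prooc}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\blacksquare_{\mathrm{Claim}}$}}{\end{proof}}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mo}{\mathfrak{o}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\tp}{\operatorname{tp}}
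\newcommand{\rc}{\mathrm{rc}}

\title{Distality of the differential field of transseries\\ with exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We study the differential field of logarithmic-exponential transseries together with its exponential function.
    We first give a distality criterion for expansions of valued fields with a standard part map.
    We then show that closed $H$-fields with a logarithm eliminate quantifiers relative to their constant fields.
    It follows that the exponential differential field of transseries is distal, and in particular has NIP.
    The same holds for maximal Hardy fields and for the surreal numbers.
\end{abstract}

\tableofcontents

\section{Introduction}

Distal theories, defined by Simon \cite{Simon}, are the NIP theories that show no stable behavior.
Their definable relations satisfy strong regularity and Ramsey-type theorems \cite{CS}, so it is useful to know which of the basic tame structures are distal.

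Two such structures come from asymptotic analysis.
One is the real exponential field $\R_{\exp}$, which is o-minimal by Wilkie \cite{Wilkie} and hence distal.
The other is the differential field $\T$ of logarithmic-exponential transseries.
Aschenbrenner, van den Dries, and van der Hoeven \cite{ADH} axiomatized its theory and proved quantifier elimination and NIP.
Aschenbrenner, Chernikov, Gehret, and Ziegler \cite{ACGZ} showed that it is distal.

These theorems on $\T$ leave out the exponential function from which $\T$ is built.
The equation $y'=a'y$ determines $\exp a$ only up to a constant factor, and $\exp$ is not definable in the differential field.
Kaplan \cite{KaplanExp} proved that $(\T;\partial,\exp)$ is model complete and axiomatized it relative to $\R_{\exp}$; he also treated the reduct with constant power maps \cite{KaplanPow}.
To our knowledge, it has remained open whether $(\T;\partial,\exp)$ has NIP, and whether it eliminates quantifiers in a natural language.
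Model completeness gives neither property.
Nor is tameness automatic in the presence of $\exp$: Kaplan and Kesting \cite{KK} showed that it is lost when one names a group of monomials.

We settle both questions.
The terminology is explained in Section~\ref{sec:H}.

\begin{thm*}
    Let $K$ be a closed $H$-field with a logarithm, and let $\cC$ be any expansion of its constant field $(C;<,+,\cdot,\log)$.
    \begin{enumerate}
        \item $(K,\log,\cC)$ eliminates quantifiers in the language for $\T$ from \cite{ADH}, extended by $\log$, the standard part map, and the relations $\emptyset$-definable in $\cC$.
        \item $(K,\log,\cC)$ is distal if and only if $\cC$ is distal.
    \end{enumerate}
    In particular, the following exponential differential fields are distal:
    \begin{itemize}
        \item the transseries;
        \item every maximal Hardy field;
        \item the surreal numbers with the Berarducci--Mantova derivation.
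    \end{itemize}
\end{thm*}

The strategy comes from Okura \cite{Okura}, who proved the distality of expansions of $\Z$ and $\Q_p$ by the image of a projection map.
He combines a back-and-forth analysis with \emph{variable separation}: along an indiscernible sequence, a term in $\overline{a_k}$ and $b$ splits into terms in $\overline{a_k}$ alone and terms in $b$ alone.
Related criteria are due to Hieronymi and Nell \cite{HN} and to \cite[\S7]{ACGZ}.

In our setting the terms themselves need not split; consider $\log(a+b)$.
However, their leading terms do.
This suffices, because two logarithms that agree on the constants differ only by a homomorphism from the value group to the constants.
Section~\ref{sec:Ds} refines Okura's separation of valuations to leading terms and derives a criterion for distality.

To apply the criterion, we must recognize elementary maps on the compositum of two substructures.
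Such a field need be neither $\omega$-free nor closed under $\log$, so model completeness does not apply to it.
Section~\ref{sec:H} therefore proves an extension theorem over subfields of this kind.
We begin with an embedding that ignores the logarithm, and repair it one valuation at a time by rescaling an exponential or translating an integral.
The case distinctions follow those of \cite[Chapter 16]{ADH}.
The argument reproves Kaplan's model completeness theorem on the way, and we claim no novelty for that consequence.

\subsection{Notation}

For a valued field $(K,v)$, we write $\cO$, $\mo$, and $\Gamma$ for the valuation ring, its maximal ideal, and the value group.
The relations $a\preceq b$, $a\prec b$, and $a\asymp b$ mean $va\geq vb$, $va>vb$, and $va=vb$, and $a\sim b$ means $a-b\prec a$.
Whenever we write $a\not\asymp1$, it is understood that $a\neq0$.
For a subfield $F$, we put
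\[
    \Gamma_F=v(F^\times),\qquad \Gamma_F^<=\{\alpha\in\Gamma_F\mid\alpha<0\},\qquad v(z-F)=\{v(z-b)\mid b\in F\}.
\]
The compositum of subfields $A$ and $B$ is $AB$.
If $K$ is real closed, $F^{\rc}$ is the real closure of $F$ in $K$; its value group is $\Q\Gamma_F$.
We set $0^{-1}=0$.

\section{Distality}
\label{sec:Ds}

\subsection{Generalities on distality}

\begin{dfn}\label{dfn:distal}
    Let $I$ and $J$ be nonempty linear orders without endpoints.
    Consider an indiscernible sequence $(\overline{a_k})_{k\in I+(*)+J}$ and a tuple $\overline b$ such that $(\overline{a_k})_{k\in I+J}$ is indiscernible over $\overline b$.
    A complete theory is \emph{distal} if, in every such situation, the whole sequence is indiscernible over $\overline b$.
\end{dfn}

\begin{fct}[{\cite{Simon}, \cite[\S1]{ACGZ}, \cite[Lemma 2.5]{Okura}}]\label{fct:distal}
    \leavevmode
    \begin{enumerate}
        \item In a distal theory, the condition above also holds for infinite tuples $\overline{a_k}$ and $\overline b$.
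        \item To prove distality, it suffices to take $I\cong J\cong\Q$ and show $\tp(\overline{a_*}\overline b)=\tp(\overline{a_k}\overline b)$ for some $k\in I$.
        \item O-minimal theories are distal, and distal theories have NIP. Naming constants does not affect distality.
    \end{enumerate}
\end{fct}

\subsection{Variable separation}

Let $\widetilde{\cN}$ be a monster model that expands a valued field $N$ and has a $\emptyset$-definable subfield $C$ with $\cO=C+\mo$.
The \emph{standard part map} $\st:N\to C$ is the projection $\cO\to C$, extended by $0$ outside $\cO$.
For a subfield $A$, let $C_A=A\cap C$.
Fix a small set $\mathcal F$ of $\emptyset$-definable functions containing $0,1,+,-,\cdot,{}^{-1},\st$.
We write $\langle X\rangle$ for the closure of $X$ under $\mathcal F$.

Let $(\overline{a_k})_{k\in I+(*)+J}$ and $\overline b$ be as in Definition~\ref{dfn:distal}, with $I\cong J\cong\Q$.
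Write $I=I_0+I_1$ and $J=J_1+J_0$, where the four pieces are nonempty and have no endpoints.
Let $P$ be the set of entries of the $\overline{a_l}$ with $l\in I_0\cup J_0$, and put
\[
    A_k=\langle\overline{a_k},P\rangle\quad(k\in I_1+(*)+J_1),\qquad B=\langle\overline b,P\rangle.
\]
Fix $k\in I_1$, and let $A=A_k$ and $D=C_AC_B$.

Given a finite tuple $\overline p$ from $P$, call $l\in I+J$ \emph{free for $\overline p$} if it lies above the indices in $I_0$, and below the indices in $J_0$, from which $\overline p$ is taken.
These $l$ form an interval that contains $k$ and meets both $I_0$ and $J_0$.
On this interval the sequence is indiscernible over $\overline b\overline p$.

\begin{lem}\label{lem:residue}
    If $\alpha\in A^\times$ and $\beta\in B^\times$ satisfy $\alpha\beta\asymp1$, then $\st(\alpha\beta)\in D$.
\end{lem}

\begin{proof}
    Write $\alpha=t(\overline{a_k},\overline p)$ and $\beta=s(\overline b,\overline p)$ with $\mathcal F$-terms $t$ and $s$.
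    Choose $l\in J_0$ free for $\overline p$, and let $\alpha_0=t(\overline{a_l},\overline p)\in A\cap B$.
    By indiscernibility, $\alpha_0\beta\asymp1$.
    Hence $\st(\alpha\beta)=\st(\alpha/\alpha_0)\st(\alpha_0\beta)\in C_AC_B$.
\end{proof}

The induction in the next proof is adapted from \cite[\S4.4]{Okura}, where only valuations are separated.

\begin{lem}\label{lem:separation}
    For every nonzero $z\in AB$, there are $d\in D^\times$, $\alpha\in A^\times$, and $\beta\in B^\times$ such that $z\sim d\alpha\beta$.
    Consequently, $\Gamma_{AB}=\Gamma_A+\Gamma_B$ and $\st(AB)=D$.
\end{lem}

\begin{proof}
    The conclusion passes to quotients, so let $z=\sum_{i=1}^m\alpha_i\beta_i$ with $\alpha_i\in A^\times$ and $\beta_i\in B^\times$.
    We use induction on $m$, the case $m=1$ being clear.
    After dividing by $\alpha_m\beta_m$, we may assume $\alpha_m=\beta_m=1$.
    Take $\overline p$ from $P$ such that $\alpha_i=t_i(\overline{a_k},\overline p)$ for $\mathcal F$-terms $t_i$ and $\beta_i\in\langle\overline b,\overline p\rangle$.
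    For $l$ free for $\overline p$, put
    \[
        z_l=1+\sum_{i<m}t_i(\overline{a_l},\overline p)\beta_i .
    \]
    The sequence $(z_l)$ is indiscernible, so $(vz_l)$ is weakly monotone.
    Thus there is a free $l\in I_0\cup J_0$ with $z_l\preceq z_k=z$.
    Note that $z_l\in B$.
    If $z\sim z_l$, we are done.

    Otherwise $z-z_l\asymp z$.
    Since
    \[
        z-z_l=\sum_{i<m}\bigl(\alpha_i-t_i(\overline{a_l},\overline p)\bigr)\beta_i
    \]
    and $t_i(\overline{a_l},\overline p)\in A$, the induction hypothesis gives $z-z_l\sim d\alpha\beta$.
    Now $z_l\preceq z\asymp\alpha\beta$, and $d_1=\st(\alpha^{-1}\cdot z_l\beta^{-1})$ lies in $D$: it is either $0$ or covered by Lemma~\ref{lem:residue}.
    Therefore $z\sim(d+d_1)\alpha\beta$, where $d+d_1\neq0$ because $z\asymp\alpha\beta$.

    The last assertion follows from the first and Lemma~\ref{lem:residue}.
\end{proof}

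\subsection{Criterion for distality}

Let $\cN$ be a reduct of $\widetilde{\cN}$ that includes the field operations.
Let $\cC$ be an expansion of the field $C$ that is $\emptyset$-definable in $\widetilde{\cN}$.

\begin{thm}\label{thm:criterion}
    Suppose that the following hold.
    \begin{enumerate}
        \item $\cN$ and $\cC$ are distal.
        \item Let $A,B$ be small subfields closed under $\mathcal F$, with $\Gamma_{AB}=\Gamma_A+\Gamma_B$ and $\st(AB)=C_AC_B$.
        If $f:AB\to N$ is elementary in $\cN$, its restriction to $C_AC_B$ is elementary in $\cC$, and its restrictions to $A$ and to $B$ are elementary in $\widetilde{\cN}$, then $f$ is elementary in $\widetilde{\cN}$.
    \end{enumerate}
    Then $\widetilde{\cN}$ is distal.
\end{thm}

\begin{proof}
    We keep the notation of the previous subsection and enumerate each $A_l$ by $\mathcal F$-terms over $P$.
    In $\widetilde{\cN}$, the sequence $(A_l)_{l\in I_1+(*)+J_1}$ is indiscernible, and $(A_l)_{l\in I_1+J_1}$ is indiscernible over $B$.
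    By (1) and Fact~\ref{fct:distal}~(1), the whole sequence is indiscernible over $B$ in $\cN$.
    For the same reason, $(\st(A_l))_{l\in I_1+(*)+J_1}$ is indiscernible over $C_B$ in $\cC$.

    Hence the natural map $A_k\to A_*$ and the identity on $B$ extend to a map $f$ on $A_kB$ that is elementary in $\cN$, and whose restriction to $C_{A_k}C_B$ is elementary in $\cC$.
    By Lemma~\ref{lem:separation} and (2), $f$ is elementary in $\widetilde{\cN}$.
    It sends $\overline{a_k}\overline b$ to $\overline{a_*}\overline b$, so Fact~\ref{fct:distal}~(2) applies.
\end{proof}

\section{Closed \texorpdfstring{$H$}{H}-fields with a logarithm}
\label{sec:H}

\subsection{Facts and brief history}

An \emph{$H$-field} is an ordered differential field $K$, with constant field $C$, such that $a>C$ implies $a'>0$ and the convex hull $\cO$ of $C$ satisfies $\cO=C+\mo$.
We regard it as a structure in $\cL=\{0,1,+,-,\cdot,\partial,<,\preceq\}$.
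An \emph{$H$-subfield} is a differential subfield closed under $\st$; any differential subfield containing $C$ is one.
We write $a^\dagger=a'/a$, and $\Psi_F=\{v(a^\dagger)\mid a\in F,\ a\not\asymp1\}$.
The following rules are used without further mention.

\begin{fct}[{\cite[\S9.1, \S10.5]{ADH}}]\label{fct:rules}
    Let $a,b\not\asymp1$ in an $H$-field.
    \begin{enumerate}
        \item $a\prec b\Leftrightarrow a'\prec b'$, and $a\sim b\Leftrightarrow a'\sim b'$.
        \item If $\varepsilon\preceq1$, then $\varepsilon'\prec a^\dagger$. In particular, $a\sim b$ implies $a^\dagger\sim b^\dagger$.
    \end{enumerate}
\end{fct}

An $H$-field is \emph{Liouville closed} if it is real closed and each of its elements is both a derivative and a logarithmic derivative.
Put $\omega(z)=-(2z'+z^2)$.
A Liouville closed $F$ is \emph{$\omega$-free} if and only if for every $e\in F$ there is $g\succ1$ in $F$ with $e-\omega(-g^{\dagger\dagger})\succeq(g^\dagger)^2$; see \cite[\S11.7]{ADH}, also for the general definition.
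An $H$-field is \emph{closed} if it is Liouville closed, $\omega$-free, and newtonian.
Newtonianity enters only through the facts below, so we do not define it.

The field $\T$ is closed by \cite{ADH}.
The same authors later proved that maximal Hardy fields are closed \cite{ADHHardy}, and that so are the surreal numbers with the derivation of Berarducci and Mantova \cite{BM,ADHNo}.

In a closed $H$-field, let
\[
    \Lambda=\{-y^{\dagger\dagger}\mid y\succ1\},\qquad \Omega=\{a\mid 4y''+ay=0\text{ for some }y\neq0\}.
\]

\begin{fct}[{\cite[16.0.1, 16.3.19]{ADH}}]\label{fct:QE}
    The theory of closed $H$-fields eliminates quantifiers in $\cL\cup\{{}^{-1},\Lambda,\Omega\}$.
    For an $H$-field $F$, the closed $H$-field extensions of $F$ induce at most two different pairs $(\Lambda\cap F,\Omega\cap F)$, and only one if $F$ is $\omega$-free.
\end{fct}

\begin{fct}\label{fct:ext}
    Let $F$ be an $H$-subfield of a closed $H$-field $K$.
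    \begin{enumerate}
        \item Every element of $K$ has the form $\omega(-y^{\dagger\dagger})+\epsilon(y^\dagger)^2$ with $y\succ1$ and $\epsilon\in\{0,1\}$ \cite[11.8.33, 14.2.20]{ADH}.
        \item $F$ lies in a closed $H$-subfield of $K$ with constant field $C_F^{\rc}$ \cite[\S16.4]{ADH}.
        \item $F(C)$ has value group $\Gamma_F$, and it is $\omega$-free if $F$ is.
        An $\cL$-embedding of $F$ into an $H$-field $L$ and an ordered field embedding $C\to C_L$ that agree on $C_F$ extend to an $\cL$-embedding $F(C)\to L$ \cite[10.5.15, 10.5.16, 13.6.1]{ADH}.
        \item If $F$ is real closed and $\omega$-free, then $F$ lies in a newtonian differential subfield of $K$ with value group $\Gamma_F$ \cite[\S14.5]{ADH}.
        \item If $F$ is closed, $z\in K\setminus F$, and $v(z-F)$ has no largest element, then the differential field generated by $z$ over $F$ has value group $\Gamma_F$ \cite[\S11.4, 14.0.2, and the proof of 16.1.2]{ADH}.
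    \end{enumerate}
\end{fct}

\begin{fct}[{\cite[\S7]{ACGZ}}]\label{fct:Tdistal}
    Closed $H$-fields are distal.
\end{fct}

It is enough to know this for $\T$, since a closed $H$-field becomes elementarily equivalent to $\T$ when its derivation is multiplied by a suitable positive element \cite[\S16.6]{ADH}.
We also need a standard description of simple extensions.

\begin{lem}\label{lem:simple}
    Let $K$ be a closed $H$-field, $F\supseteq C$ a real closed subfield, and $z\in K\setminus F$.
    Exactly one of the following holds.
    \begin{enumerate}
        \item $v(z-F)$ is contained in $\Gamma_F$ and has no largest element. Then $\Gamma_{F(z)}=\Gamma_F$.
        \item $v(z-b)\notin\Gamma_F$ for some $b\in F$. Then $v(z-b)=\max v(z-F)$ and $\Gamma_{F(z)}=\Gamma_F\oplus\Z v(z-b)$.
    \end{enumerate}
\end{lem}

\begin{proof}
    If $v(z-b)\in\Gamma_F$, then $z-b\sim a$ for some $a\in F$ because $C\subseteq F$, so $v(z-b)$ is not maximal.
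    Polynomials over $F$ factor into linear factors and factors $(X-a)^2+b^2$, and $v((z-a)^2+b^2)=2\min(v(z-a),vb)$.
    This gives (1).
    In case (2), the nonzero terms of a polynomial in $z-b$ over $F$ have distinct valuations.
\end{proof}

\subsection{Basic properties of logarithms}

\begin{dfn}
    A \emph{logarithm} on a closed $H$-field $K$ is an isomorphism of ordered groups $\log:K^{>0}\to K$ such that $(\log a)'=a^\dagger$.
    Its inverse is $\exp$.
    We set $\log a=\log|a|$ for $a<0$, and $\log0=0$.
\end{dfn}

The usual logarithms on $\T$, on maximal Hardy fields, and on the surreal numbers are examples.
From now on, $K$ is a closed $H$-field with a logarithm.

Since $\log$ maps $C^{>0}$ onto $C$ and preserves the order, it maps $1+\mo$ onto $\mo$, and $\log a\preceq1\Leftrightarrow a\asymp1$ for $a\neq0$.
Comparing derivatives shows that $\log(1+\varepsilon)\sim\varepsilon$ for $0\neq\varepsilon\prec1$, and that $\log a\prec a$ for $a\succ1$.
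For $a,b\not\asymp1$, it also gives $\log b\prec\log a\Leftrightarrow b^\dagger\prec a^\dagger$.
A Liouville closed differential subfield containing $C$ is closed under $\log$ and $\exp$.

\begin{lem}\label{lem:compare}
    Let $a,b\not\asymp1$ with $\log b\prec\log a$.
    Then $\log(a^\dagger/b^\dagger)\prec\log a$ and $\log(a'/b')\sim\log a$.
\end{lem}

\begin{proof}
    Let $m=b^\dagger/a^\dagger\prec1$.
    Then $m'\prec b^\dagger$, so $m^\dagger\prec a^\dagger$ and $\log m\prec\log a$.
    Moreover, $\log(a'/b')=\log a-\log b-\log m$.
\end{proof}

\begin{dfn}
    An element $y\not\asymp1$ is \emph{flat over} a subfield $F$ if $\log y\prec\log a$ for all $a\not\asymp1$ in $F$.
\end{dfn}

\begin{lem}\label{lem:integral}
    Let $F$ be a differential subfield and $u\in K^\times$.
    If $u'\in F$ and $vu\notin\Gamma_F$, then $u$ is flat over $F$.
\end{lem}

\begin{proof}
    As $u^\dagger=u'/u$, we have $v(u^\dagger)\notin\Gamma_F$.
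    So if $u$ is not flat, then $a^\dagger\prec u^\dagger$ for some $a\not\asymp1$ in $F$.
    Put $h=u'/a^\dagger\in F$.
    By Lemma~\ref{lem:compare}, $\log h=\log u+\log(u^\dagger/a^\dagger)\sim\log u$.
    Thus $h^\dagger\sim u^\dagger$, a contradiction.
\end{proof}

The next two lemmas deal with subfields that are not $\omega$-free.
In both, $F\supseteq C$ is a Liouville closed differential subfield, $y\succ1$ is an element of $K$, and
\[
    \gamma=y^\dagger,\qquad w=\log\gamma,\qquad \lambda=-\gamma^\dagger=-w'.
\]

\begin{lem}\label{lem:witness}
    Let $e=\omega(\lambda)+\epsilon\gamma^2$ with $\epsilon\in\{0,1\}$.
    If $e-\omega(-g^{\dagger\dagger})\prec(g^\dagger)^2$ for all $g\succ1$ in $F$, then $y$ is flat over $F$.
\end{lem}

\begin{proof}
    Suppose that $\log a\preceq\log y$ for some $a\not\asymp1$ in $F$.
    Let $g=\log\log a\in F$, $p=\log y$, and $q=\log g$.
    Then $1\prec\log q\prec q\prec g\preceq\log p$.
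    Put $\lambda_1=-g^{\dagger\dagger}$ and $d=\lambda_1-\lambda=(p'/q')^\dagger$.

    Lemma~\ref{lem:compare} gives $\log(p'/q')\sim\log p$, and therefore $d\sim p^\dagger=\gamma/p$.
    Hence $(d/\gamma)^\dagger\sim-p^\dagger\sim-d$, and
    \[
        \omega(\lambda_1)-\omega(\lambda)=-(2d'+2\lambda d+d^2)=-d\bigl(2(d/\gamma)^\dagger+d\bigr)\sim d^2 .
    \]
    Since $d\prec\gamma$, we obtain $e-\omega(\lambda_1)\succeq d^2$ for either value of $\epsilon$.
    But $d\sim(\log p)'\succ q'=g^\dagger$, contradicting the hypothesis.
\end{proof}

\begin{lem}\label{lem:flat}
    Suppose that $y$ is flat over $F$, and let $M=F(\lambda,\gamma)^{\rc}$.
    \begin{enumerate}
        \item $v(w-F)=\Gamma_F^<$ and $v(\lambda-F)=\Psi_F$. In particular, $\lambda\notin F$ and $\Gamma_{F(\lambda)}=\Gamma_F$.
        \item $\Gamma_M=\Gamma_F\oplus\Q v\gamma$.
        \item $v(w-M)$ consists of negative elements and has no largest element.
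    \end{enumerate}
\end{lem}

\begin{proof}
    (1) Let $h$ range over the elements of $F$ with $h\not\asymp1$.
    Then $b=\log h'$ ranges over all of $F$, and so does $b'$.
    Also, $\log h$ ranges over all elements of $F$ that are $\succ1$.
    Since $\gamma=(\log y)'$ and $\log\log y\prec\log h$, Lemma~\ref{lem:compare} gives $b-w\sim\log h$.
    Differentiating, $b'+\lambda\sim h^\dagger$.
    This proves the two equalities, and Lemma~\ref{lem:simple} gives the rest.

    (2) If $\gamma\asymp a\in F$, then $w-\log a\preceq1$, contrary to (1).
    So $v\gamma\notin\Gamma_F$.
    The field $E=F(\lambda)^{\rc}$ has value group $\Gamma_F$, and $M=E(\gamma)^{\rc}$.

    (3) By (1), it suffices to show that no $h\in M$ satisfies $v(w-h)>\Gamma_F^<$.
    Suppose that $h$ does.
    Then $v(h-F)=\Gamma_F^<$.
    If $h\notin E$, then $M$ is algebraic over $E(h)$, so $\Gamma_{E(h)}\neq\Gamma_E$.
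    By Lemma~\ref{lem:simple}, $v(h-E)$ then has a largest element $v(h-h_1)$ with $h_1\in E$, and this element exceeds $\Gamma_F^<$.
    Replacing $h$ by $h_1$, we may assume $h\in E$.

    Thus $h=\varphi(\lambda)$ for a function $\varphi$ that is semialgebraic over $F$.
    Let $\dot\varphi$ be its derivative as a function on the real closed field $K$.
    Since $h\notin F$, we have $\dot\varphi(\lambda)\neq0$, so $\dot\varphi(\lambda)\sim a$ for some $a\in F^\times$.
    By o-minimality, $\lambda$ lies in a closed interval $U$ with endpoints in $F$ on which $\varphi$ is continuously differentiable and $1/2<\dot\varphi/a<2$.
    The mean value theorem gives
    \[
        v(h-\varphi(b))=va+v(\lambda-b)\qquad(b\in U\cap F).
    \]
    Every $b\in F$ with $v(\lambda-b)$ large enough in $v(\lambda-F)$ lies in $U$.
    Likewise, every $b\in F$ with $v(h-b)$ large enough in $v(h-F)$ lies in $\varphi(U)\cap F=\varphi(U\cap F)$.
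    Hence $\Gamma_F^<$ and $va+\Psi_F$ have a common cofinal subset.

    Take $s\not\asymp1$ in $F$ with $s'=1/a$.
    Then $v(1/s)=va+v(s^\dagger)<0$, so $r=\sqrt{|s|}\prec1$.
    By cofinality, $at^\dagger\preceq1/r$ for some $t\not\asymp1$ in $F$.
    This says $t^\dagger\preceq s'/r\asymp r'$, which contradicts Fact~\ref{fct:rules}~(2).
\end{proof}

\subsection{Back-and-forth}

We first isolate two symmetries of the differential field.
They will let us change the constant of integration in a logarithm.

\begin{lem}\label{lem:symmetry}
    Let $M\supseteq C$ be a real closed differential subfield of $K$.
    \begin{enumerate}
        \item If $g>0$, $g^\dagger\in M$, and $vg\notin\Gamma_M$, then $\tp_\cL(cg/M)=\tp_\cL(g/M)$ for all $c\in C^{>0}$.
        \item If $u'\in M$ and $u\notin M+\cO$, then $\tp_\cL(u+c/M)=\tp_\cL(u/M)$ for all $c\in C$.
    \end{enumerate}
\end{lem}

\begin{proof}
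    In (1), $g$ and $cg$ realize the same cut in $M$.
    So the automorphism $\sigma_c$ of $M(g)$ over $M$ with $\sigma_c(g)=cg$ preserves the order.
    It commutes with $\partial$, and it preserves $\preceq$ because it fixes $C$.
    In this way $C^{>0}$ acts on the set of pairs $(\Lambda\cap M(g),\Omega\cap M(g))$ induced by closed extensions of $M(g)$.
    By Fact~\ref{fct:QE}, that set has at most two elements.
    Every element of $C^{>0}$ is a square, so the action is trivial.
    Thus $\sigma_c$ preserves the predicates $\Lambda$ and $\Omega$ of $K$, and it is elementary by Fact~\ref{fct:QE}.

    The proof of (2) is the same, with the divisible group $(C,+)$ acting on $M(u)$ by $u\mapsto u+c$.
\end{proof}

Fix a language extending $\{<,+,\cdot,\log\}$ for the constants.
Let $K$ and $L$ be closed $H$-fields with logarithms, whose constant fields are expanded to structures $\cC=\cC_K$ and $\cC_L$ in this language.
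Throughout this subsection, $(L,\log,\cC_L)$ is $|K|^+$-saturated.

\begin{dfn}\label{dfn:I}
    Let $\cI$ be the set of partial maps $f:F\to L$ such that:
    \begin{enumerate}
        \item $F$ is an $H$-subfield of $K$, and $f$ is $\cL$-elementary from $K$ to $L$.
        \item $f|_{C_F}$ is elementary from $\cC_K$ to $\cC_L$.
        \item $\Gamma_F$ lies in the $\Q$-span of the values of those $g\in F^\times$ for which $\log g\in F$ and $f(\log g)=\log f(g)$.
    \end{enumerate}
\end{dfn}

The inverse of such a map satisfies the same conditions, so we only discuss the forth direction.
We start with the constants.

\begin{lem}\label{lem:constants}
    Let $f:F\to L$ be in $\cI$, and let $h:\cC_K\to\cC_L$ be an elementary embedding extending $f|_{C_F}$.
    Then $f$ and $h$ extend to a member of $\cI$ with domain $F(C)$.
\end{lem}

\begin{proof}
    Take a closed $E\supseteq F$ as in Fact~\ref{fct:ext}~(2), and extend $f$ to an $\cL$-elementary map on $E$ by saturation.
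    This map agrees with $h$ on $C_E=C_F^{\rc}$.
    By Fact~\ref{fct:ext}~(3), the two maps extend to an $\cL$-embedding of the $\omega$-free field $E(C)$, which is elementary by Fact~\ref{fct:QE}.
    Its restriction to $F(C)$ is in $\cI$, since $\Gamma_{F(C)}=\Gamma_F$.
\end{proof}

Now let $f:F\to L$ be in $\cI$ with $C\subseteq F$.
A \emph{lift} of $f$ is an $\cL$-elementary embedding $j:K\to L$ extending $f$.
Lifts exist by saturation.
We measure the failure of $j$ to respect the logarithm by
\[
    \delta_j(g)=\log j(g)-j(\log g)\qquad(g\in K^\times).
\]
This element has derivative $0$, so $\delta_j$ is a homomorphism $K^\times\to C_L$.
It vanishes on $C^\times$ by Definition~\ref{dfn:I}~(2).
It vanishes on $1+\mo$ because its values there are infinitesimal constants.
Hence $\delta_j$ factors through a $\Q$-linear map $\Gamma\to C_L$, and by Definition~\ref{dfn:I}~(3) it vanishes on $F^\times$.

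\begin{lem}\label{lem:repair}
    Let $j$ be a lift of $f$, let $M\supseteq F$ be a differential subfield of $K$, and let $g\in K^\times$.
    Suppose that one of the following holds:
    \begin{enumerate}
        \item[(a)] $\log g\in M$ and $vg\notin\Q\Gamma_M$.
        \item[(b)] $g\in M$ and $\log g\notin M^{\rc}+\cO$.
    \end{enumerate}
    Then some lift $j_1$ agrees with $j$ on $M$ and satisfies $\delta_{j_1}(g)=0$.
\end{lem}

\begin{proof}
    We may assume that $M$ is real closed and $g>0$.
    Let $d=\delta_j(g)$.

    In case (a), let $\theta(x,\overline m)\in\tp_\cL(g/M)$.
    By Lemma~\ref{lem:symmetry}~(1), $K$ satisfies the statement that $\theta(cg,\overline m)$ holds for all positive constants $c$.
    Since $j$ is elementary, $L\models\theta(\exp(-d)j(g),j(\overline m))$.
    Therefore $j|_M$ together with $g\mapsto\exp(-d)j(g)$ is $\cL$-elementary.
    Extend it to a lift $j_1$.
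    As $\log g\in M$, we get $\delta_{j_1}(g)=d-d=0$.

    In case (b), we apply Lemma~\ref{lem:symmetry}~(2) to $u=\log g$ in the same way, and send $u$ to $j(u)+d$.
\end{proof}

\begin{lem}\label{lem:limit}
    Let $F'\supseteq F$ be a differential subfield of $K$ and $G\subseteq F'^\times$.
    Suppose that $\log G\subseteq F'$, and that $\Gamma_{F'}$ lies in the $\Q$-span of $\Gamma_F\cup vG$.
    If for every finite $G_0\subseteq G$ some lift $j$ has $\delta_j|_{G_0}=0$, then $f$ extends to a member of $\cI$ with domain $F'$.
\end{lem}

\begin{proof}
    In variables $(x_z)_{z\in F'}$, consider the image under $f$ of $\tp_\cL(F'/F)$, together with the formulas $\log x_g=x_{\log g}$ for $g\in G$.
    This set is finitely satisfiable in $L$ by assumption.
    Any realization gives the required map.
\end{proof}

\begin{prop}\label{prop:extension}
    Every member of $\cI$ extends to a member of $\cI$ with domain $K$.
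    Such a map commutes with $\log$.
\end{prop}

\begin{proof}
    The second assertion holds because $\delta_j$ vanishes on the domain.
    For the first, saturation and Lemma~\ref{lem:constants} let us put $C$ in the domain.
    By Zorn's lemma, we may then take a maximal extension $f:F\to L$ in $\cI$.
    We show that $F=K$.

    \begin{clm}\label{clm:immediate}
        If $M\supseteq F$ is a differential subfield with $\Gamma_M\subseteq\Q\Gamma_F$, then $M=F$.
        In particular, $F$ is real closed, and if $z\notin F$ and $z'\in F(z)$, then $v(z-b)\notin\Gamma_F$ for some $b\in F$.
    \end{clm}

    \begin{prooc}
        Apply Lemma~\ref{lem:limit} with $G=\emptyset$, and then Lemma~\ref{lem:simple}.
    \end{prooc}

    \begin{clm}\label{clm:integral}
        If $u'\in F$, then $u\in F$.
        In particular, $F$ is closed under $\log$.
    \end{clm}

    \begin{prooc}
        Suppose $u\notin F$.
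        By Claim~\ref{clm:immediate}, we may assume $vu\notin\Gamma_F$, so $u$ is flat over $F$ by Lemma~\ref{lem:integral}.
        Let $u_0=u$, $u_{n+1}=\log u_n$, and $F_n=F(u_0,\dots,u_n)$.
        Each $F_n$ is a differential field.
        For all $a\not\asymp1$ in $F$, we have
        \[
            \log a\succ\log u_0\succ\log u_1\succ\dots\succ1 .
        \]
        So a product $a\prod_iu_i^{k_i}$ with $a\in F^\times$ and some $k_i\neq0$ has logarithm $\succ1$.
        Thus the $vu_n$ are $\Q$-linearly independent over $\Gamma_F$, and $\Gamma_{F_n}=\Gamma_F\oplus\bigoplus_{i\leq n}\Z vu_i$.
        Since $u_{n+1}\succ1$ has its value outside $\Q\Gamma_{F_n}$, it is not in $F_n^{\rc}+\cO$.

        Starting from any lift, apply Lemma~\ref{lem:repair}~(b) to $(F_0,u_0),\dots,(F_N,u_N)$ in this order.
        Step $n$ does not change the lift on $F_n$, so it preserves $\delta(u_i)=0$ for $i<n$.
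        By Lemma~\ref{lem:limit}, $f$ extends to $\bigcup_nF_n$, contradicting maximality.
    \end{prooc}

    \begin{clm}
        $F$ is closed under $\exp$, and hence Liouville closed.
    \end{clm}

    \begin{prooc}
        Let $a\in F$, and suppose $g=\exp a\notin F$.
        By Claim~\ref{clm:immediate}, $v(g-b)\notin\Gamma_F$ for some $b\in F$.
        If $vg\in\Gamma_F$, then $g\sim b$, and so $(g-b)/b\sim\log(g/b)=a-\log b\in F$, which is impossible.
        Thus $vg\notin\Gamma_F$.
        Lemmas~\ref{lem:repair}~(a) and~\ref{lem:limit} now extend $f$ to $F(g)$, a contradiction.
    \end{prooc}

    \begin{clm}
        $F$ is $\omega$-free.
    \end{clm}

    \begin{prooc}
        Otherwise, some $e\in F$ satisfies $e-\omega(-g^{\dagger\dagger})\prec(g^\dagger)^2$ for all $g\succ1$ in $F$.
        By Fact~\ref{fct:ext}~(1), we can write $e=\omega(\lambda)+\epsilon\gamma^2$, where $y\succ1$, $\gamma=y^\dagger$, and $\lambda=-\gamma^\dagger$.
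        By Lemma~\ref{lem:witness}, $y$ is flat over $F$.
        We have
        \[
            \gamma'=-\lambda\gamma,\qquad 2\lambda'=\epsilon\gamma^2-\lambda^2-e .
        \]
        If $\epsilon=0$, then $\lambda'\in F(\lambda)$, so Lemma~\ref{lem:flat}~(1) contradicts Claim~\ref{clm:immediate}.

        If $\epsilon=1$, let $M=F(\lambda,\gamma)^{\rc}$ and $w=\log\gamma$.
        Both $M$ and $M(w)$ are differential fields.
        By Lemmas~\ref{lem:flat} and~\ref{lem:simple}, $w\notin M+\cO$ and $\Gamma_{M(w)}=\Gamma_F\oplus\Q v\gamma$.
        So Lemma~\ref{lem:repair}~(b) applies to $(M,\gamma)$.
        Lemma~\ref{lem:limit} with $G=\{\gamma\}$ extends $f$ to $M(w)$, a contradiction.
    \end{prooc}

    \begin{clm}\label{clm:best}
        For every $z\notin F$, there is $b\in F$ with $v(z-b)\notin\Gamma_F$.
        No element of $K$ is flat over $F$.
    \end{clm}

    \begin{prooc}
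        By Fact~\ref{fct:ext}~(4) and Claim~\ref{clm:immediate}, $F$ is newtonian, hence closed.
        The first assertion now follows from Fact~\ref{fct:ext}~(5), Claim~\ref{clm:immediate}, and Lemma~\ref{lem:simple}.
        If $y$ were flat over $F$, we could assume $y\succ1$.
        By Lemma~\ref{lem:flat}~(1), $\log y^\dagger$ would then violate the first assertion.
    \end{prooc}

    Suppose now that $F\neq K$.
    We build a chain of logarithmic derivatives, as in \cite[\S16.1]{ADH}.
    Let $z\in K^\times$ have $vz\notin\Gamma_F$; such $z$ exist by Claim~\ref{clm:best}.
    Then $z^\dagger\notin F$, since $F$ is Liouville closed and contains $C$.
    By Claim~\ref{clm:best}, there is $a\in F^\times$ with $v(z^\dagger-a^\dagger)\notin\Gamma_F$.
    So $g=z/a$ satisfies $vg,v(g^\dagger)\notin\Gamma_F$.
    Repeating this with $g^\dagger$ in place of $z$, we obtain $g_0,g_1,\ldots\in K^\times$ such that
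    \[
        vg_n\notin\Gamma_F,\qquad v(g_n^\dagger)\notin\Gamma_F,\qquad g_n^\dagger\in F^\times g_{n+1}.
    \]

    \begin{clm}\label{clm:independent}
        The $vg_n$ are $\Q$-linearly independent over $\Gamma_F$.
    \end{clm}

    \begin{prooc}
        As $g_n$ is not flat and $v(g_n^\dagger)\notin\Gamma_F$, there is $a\not\asymp1$ in $F$ with $a^\dagger\prec g_n^\dagger$.
        By Lemma~\ref{lem:compare}, $m=g_n^\dagger/a^\dagger$ satisfies $m^\dagger\prec g_n^\dagger$.
        On the other hand, $m^\dagger\in F+g_{n+1}^\dagger$ and $v(g_{n+1}^\dagger)\notin\Gamma_F$, so $m^\dagger\succeq g_{n+1}^\dagger$.
        Hence $g_{n+1}^\dagger\prec g_n^\dagger$.

        Now let $h=b\prod_{i\geq n}g_i^{k_i}$ be a finite product with $b\in F^\times$ and $k_n\neq0$.
        Then $h^\dagger-b^\dagger\asymp g_n^\dagger$, and therefore $h^\dagger\succeq g_n^\dagger$.
        By Fact~\ref{fct:rules}~(2), $h\not\asymp1$.
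    \end{prooc}

    Put $\Delta_n=\Gamma_F+\sum_{i>n}\Q vg_i$ and
    \[
        E_n=F(g_i:i>n),\qquad M_n=E_n(\log g_i:i\geq n)^{\rc}.
    \]
    By Claim~\ref{clm:independent}, $E_n$ is a differential field with $\Q\Gamma_{E_n}=\Delta_n$, and $vg_n\notin\Delta_n$.
    Each $\log g_i$ with $i\geq n$ has its derivative in $E_n$.
    Adjoining an antiderivative to a real closed differential field containing $F$ does not enlarge the value group.
    Indeed, otherwise Lemmas~\ref{lem:simple} and~\ref{lem:integral} would produce an element flat over $F$.
    Adjoining the logarithms one at a time, we see that $\Gamma_{M_n}=\Delta_n$.
    So Lemma~\ref{lem:repair}~(a) applies to each pair $(M_n,g_n)$.

    Given $N$, start from any lift and apply that lemma for $n=N,N-1,\dots,0$, in decreasing order.
    Step $n$ does not change the lift on $M_n$, which contains $g_i$ and $\log g_i$ for all $i>n$.
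    The final lift $j$ therefore satisfies $\delta_j(g_0)=\dots=\delta_j(g_N)=0$.
    By Lemma~\ref{lem:limit} with $G=\{g_n\mid n\geq0\}$, the map $f$ extends to $M_0(g_0)$.
    This contradiction shows that $F=K$.
\end{proof}

\subsection{Quantifier elimination}

Let $\cL^*$ consist of $\cL\cup\{{}^{-1},\Lambda,\Omega,\log,\st\}$ and a predicate $R_\theta$ for each formula $\theta(\overline x)$ in the language of the constants.
We interpret $R_\theta$ as $\{\overline c\in C\mid\cC\models\theta(\overline c)\}$.
Let $T^*$ be the $\cL^*$-theory of all structures $(K,\log,\cC)$ as above.

\begin{thm}\label{thm:QE}
    $T^*$ eliminates quantifiers.
    Moreover, every partial map between models of $T^*$ that satisfies the conditions of Definition~\ref{dfn:I} is $\cL^*$-elementary.
\end{thm}

\begin{proof}
    Let $K,L\models T^*$, with $L$ being $|K|^+$-saturated.
    An $\cL^*$-substructure of $K$ is an $H$-subfield closed under $\log$.
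    By Fact~\ref{fct:QE}, any $\cL^*$-embedding of it into $L$ belongs to $\cI$.
    Proposition~\ref{prop:extension} extends every member of $\cI$ to an $\cL^*$-embedding $K\to L$.
    This proves quantifier elimination by the usual embedding test.
    In particular, these embeddings $K\to L$ are elementary.
    The second assertion follows after passing to a sufficiently saturated elementary extension of the target.
\end{proof}

\begin{cor}\label{cor:constants}
    Let $F$ be an $\cL^*$-substructure of a model of $T^*$.
    Every subset of $C^n$ that is definable over $F$ is definable in $\cC$ over $C_F$.
\end{cor}

\begin{proof}
    In a monster model, let $\overline c,\overline d\in C^n$ have the same type over $C_F$ in $\cC$.
    Take a small elementary substructure $K$ containing $F$ and $\overline c$, and an elementary embedding of $\cC_K$ over $C_F$ that sends $\overline c$ to $\overline d$.
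    By Lemma~\ref{lem:constants} and Theorem~\ref{thm:QE}, $\overline c$ and $\overline d$ have the same $\cL^*$-type over $F$.
    The claim follows by compactness.
\end{proof}

\subsection{Distality and applications}

\begin{thm}\label{thm:main}
    $(K,\log,\cC)$ is distal if and only if $\cC$ is distal.
\end{thm}

\begin{proof}
    Suppose that $\cC$ is distal.
    In a monster model, we use Theorem~\ref{thm:criterion} with $\cN$ the $\cL$-reduct and
    \[
        \mathcal F=\{0,1,+,-,\cdot,{}^{-1},\partial,\log,\st\}.
    \]
    Condition (1) holds by Fact~\ref{fct:Tdistal}.
    Let $A$, $B$, and $f$ be as in condition (2).
    The compositum $AB$ is a differential field closed under $\st$, with constant field $C_AC_B$.
    Thus conditions (1) and (2) of Definition~\ref{dfn:I} hold.
    The map $f$ commutes with $\log$ on $A$ and on $B$, and $\Gamma_{AB}=\Gamma_A+\Gamma_B$, so condition (3) holds as well.
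    By Theorem~\ref{thm:QE}, $f$ is elementary.

    Conversely, the substructure generated by $\emptyset$ consists of constants that are $\emptyset$-definable in $\cC$.
    By Corollary~\ref{cor:constants}, $(K,\log,\cC)$ and $\cC$ have the same $\emptyset$-definable subsets of $C^n$.
    So a counterexample to distality in $\cC$ is also one in $(K,\log,\cC)$.
\end{proof}

\begin{cor}
    The exponential differential fields of transseries and of surreal numbers, and all maximal Hardy fields with $\exp$, have distal theories.
    In particular, they have NIP.
    The structure $(\T;\partial,\exp)$ remains distal after adding the restriction of $\sin$ to $[-1,1]$.
\end{cor}

\begin{proof}
    In the first three cases $\cC=\R_{\exp}$, which is o-minimal \cite{Wilkie}.
    For the last, take $\cC=(\R_{\exp},\sin|_{[-1,1]})$, which is o-minimal by \cite{DM}.
    It remains to define the restricted sine of $\T$ from $\cC$.
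    For $a\in[-1,1]$, the pair $(s,t)=(\sin a,\cos a)\in\cO^2$ satisfies
    \[
        s'=a't,\qquad t'=-a's,\qquad \st s=\sin(\st a),\qquad \st t=\cos(\st a).
    \]
    If $(s_0,t_0)$ is the difference of two solutions in $\cO^2$, then $s_0^2+t_0^2$ is an infinitesimal constant, hence $0$.
    So these conditions define $\sin a$.
\end{proof}

Since NIP passes to reducts, Kaplan's expansion of $\T$ by constant power maps \cite{KaplanPow} has NIP too.

We close with two concrete consequences.
Let $H$ be $\T$ or a maximal Hardy field.
Consider a finite system $S(\overline x,\overline y,\overline z)$ of equations, inequalities, and asymptotic inequalities between terms built from elements of $H$ using $+,\cdot,\partial,\exp$.
Let $R(\overline x,\overline y)$ say that the system has a solution $\overline z$ in $H$.
\begin{itemize}
    \item By Corollary~\ref{cor:constants}, the set of real tuples satisfying $R$ is definable in $\R_{\exp}$, so it has finitely many connected components.
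    Without $\exp$, the set is semialgebraic by \cite{ADH,ADHHardy}.
    \item By Theorem~\ref{thm:main} and \cite{CS}, $R$ has the strong Erd\H{o}s--Hajnal property.
    That is, there is $\varepsilon>0$ such that any finite sets $X$ and $Y$ of tuples from $H$ have subsets $X'$ and $Y'$, with $|X'|\geq\varepsilon|X|$ and $|Y'|\geq\varepsilon|Y|$, such that $R$ holds everywhere or nowhere on $X'\times Y'$.
\end{itemize}

Our treatment of the sine depends on its differential equation, which recovers it from its values on the constants.
A general restricted analytic function satisfies no such equation, and our proof does not cover it.

\begin{qst}
    Is $(\T;\partial,\exp)$ still distal after adding all restricted analytic functions?
\end{qst}

\end{document}
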